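\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\large\bfseries On the Failure of the Brezis--Druet Mass Criterion\\ for Poincar\'e--Sobolev Levels of GJMS Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
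\maketitle

\noindent\textbf{Abstract:}
For operators of order $2s\le2$ in the critical dimensions $2s<n<4s$, the Poincar\'e--Sobolev level of a bounded Euclidean domain lies below the Sobolev constant if and only if the mass of the Green function is positive somewhere. This was conjectured by Brezis and proved by Druet for $s=1$, and extended by De Nitti and K\"onig to $s<1$. We show that the criterion is false in higher order. For every integer $k\ge2$ and every $n$ with $2k<n\le4k-2$, we construct smooth bounded domains, in Euclidean and in hyperbolic space, on which the level of the GJMS operator of order $2k$ is below the Sobolev constant while the mass is negative everywhere. The same holds for all real orders with $2s<n\le4s-2$ when $n\ge8$.

We also prove what remains true on every Lipschitz domain and for every order: at the endpoint of the strict-gap region, either the mass vanishes somewhere or the Sobolev constant is attained. In our examples it is attained, which never happens for $s\le1$.

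\tableofcontents

\section{Introduction and Main Results}

This paper is concerned with the parameters $\lambda$ for which the Poincar\'e--Sobolev level
\begin{equation}\label{level}
H_\Omega(\lambda):=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}
\frac{\int u\,\cL u\,dV-\lambda\int u^2\,dV}{\big(\int|u|^q\,dV\big)^{2/q}},\qquad q:=\frac{2n}{n-2s},
\end{equation}
is strictly smaller than the sharp Sobolev constant $S=S_{n,s}$ of $\R^n$. Throughout, $n\ge2$ and $\frac n4<s<\frac n2$, and $\Omega$ is a bounded domain in $\R^n$ or in $\Hy^n$. In the first case $\cL=(-\Delta)^s$. In the second, $\cL$ is one of the two operators of Lu and Yang \cite{LY},
\begin{equation}\label{ops}
\widetilde\cP_s=\frac{|\Gamma(s+\frac12+i\mathcal A)|^2}{|\Gamma(\frac12+i\mathcal A)|^2},\qquad
\cP_s=\widetilde\cP_s+\frac{\sin\pi s}{\pi}\,\big|\Gamma(s+\tfrac12+i\mathcal A)\big|^2,
\end{equation}
where $\mathcal A=(-\Delta_{\Hy^n}-\frac{(n-1)^2}4)^{1/2}$. For integer $s$ both are the GJMS operator of order $2s$.

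Let $\lambda_1$ be the first Dirichlet eigenvalue of $\cL$ in $\Omega$. For $\lambda<\lambda_1$, a minimizer of \eqref{level} in the energy space is a multiple of a nontrivial solution of the Brezis--Nirenberg problem
\begin{equation}\label{BN}
\cL u=\lambda u+|u|^{q-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega .
\end{equation}
A minimizer exists when $\lambda<\lambda_1$ belongs to the strict-gap region
\[
\mathcal G_\Omega:=\{\lambda\in\R:\ H_\Omega(\lambda)<S\}.
\]
In the range $2s<n<4s$ this region depends on the global shape of $\Omega$, and the natural quantity with which to describe it is the mass. For $\lambda<\lambda_1$, let $G_\lambda$ be the Dirichlet Green function of $\cL-\lambda$, and let $\gamma|x|^{2s-n}$ be the fundamental solution of $(-\Delta)^s$. The \emph{mass} is
\[
m_\lambda(x):=\lim_{y\to x}\big(G_\lambda(x,y)-\gamma\,\mathsf d(x,y)^{2s-n}\big),
\]
where $\mathsf d=|x-y|$ in $\R^n$ and $\mathsf d=2\sinh(d(x,y)/2)$ in $\Hy^n$. It is the negative of the Robin function, and it increases with $\lambda$.

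\subsection{The Mass Criterion and Higher-Order Operators}

Brezis and Nirenberg \cite{BN} found that $\mathcal G_\Omega=(\lambda_1/4,\infty)$ for the Laplacian in a three-dimensional ball. For a general domain in $\R^3$, Schoen's test functions \cite{Sch} show that a point of positive mass gives the strict gap, and Brezis \cite{B} conjectured the converse. Druet \cite{D} proved it (see also \cite{E}), and De Nitti and K\"onig \cite{DK} extended the result to the fractional Laplacian. For smooth bounded $\Omega\subset\R^n$, $s\le1$ and $\lambda<\lambda_1$, their theorems give
\begin{equation}\label{crit}
m_\lambda(x)>0\text{ for some }x
\iff H_\Omega(\lambda)<S
\iff H_\Omega(\lambda)\text{ is attained}.
\end{equation}
Both theorems allow a variable potential in place of $\lambda$. The criterion is the basis of the energy asymptotics in \cite{FKK,DK}, and it was recently proved for Hartree nonlinearities in \cite{VWY}.

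For $s=k\ge2$, the dimensions $2k<n<4k$ are the critical dimensions of Pucci and Serrin \cite{PS}; see \cite{R,CP} for recent progress, and \cite{LLY2} for the biharmonic level in dimensions $n\ge8$. On hyperbolic space, the problem was studied for integer orders in \cite{LLY,LT}. H.~Chen and R.~Chen \cite{CC} treat fractional orders on the whole of $\Hy^n$. In their Remark~1.1 they single out the strict-gap region of bounded domains for $s>1$ as a largely unexplored problem. To our knowledge it was not known, for any $s>1$, whether \eqref{crit} holds on all domains.

\subsection{Main Results}

We first describe the strict-gap region on an arbitrary domain.

\begin{theorem}\label{thmA}
Let $\frac n4<s<\frac n2$ and let $\Omega$ be a bounded Lipschitz domain. Then $\mathcal G_\Omega=(\lambda_*,\infty)$ for some $\lambda_*<\lambda_1$, and $H_\Omega(\lambda)$ is attained for $\lambda_*<\lambda<\lambda_1$. Moreover:
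\begin{enumerate}
\item[(i)] $\max_\Omega m_{\lambda_*}\le0$;
\item[(ii)] if $\max_\Omega m_{\lambda_*}<0$, then $H_\Omega(\lambda_*)=S$ is attained.
\end{enumerate}
\end{theorem}

By \eqref{crit}, case (ii) is empty for smooth Euclidean domains when $s\le1$. Our main result is that it does occur in higher order.

\begin{theorem}\label{thmB}
Assume that either
\[
s=k\ge2\text{ is an integer and }2k<n\le4k-2,\qquad\text{or}\qquad n\ge8\text{ and }\tfrac{n+2}4\le s<\tfrac n2 .
\]
For each of the three operators $\cL$ there are a smooth bounded domain $\Omega$ and $\lambda\in(0,\lambda_1)$ such that
\[
\max_\Omega m_\lambda<0\qquad\text{and}\qquad H_\Omega(\lambda)<S .
\]
On this domain $\max_\Omega m_{\lambda_*}<0$, and $H_\Omega(\lambda_*)=S$ is attained.
\end{theorem}

Thus no two of the three conditions in \eqref{crit} are equivalent, already for $\Delta^2$ in $\R^5$ and $\R^6$. At $\lambda=\lambda_*$, problem \eqref{BN} has a solution with exactly the energy of one bubble, and the function $H_\Omega$ has a corner.

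\begin{remark}
On closed manifolds, extremals at the threshold are known to occur for the Laplacian, and there are alternatives in the spirit of Theorem~\ref{thmA}; see \cite{DD,HV}. The point of Theorem~\ref{thmB} is that this happens on a flat domain with a constant coefficient, where Druet's theorem forbids it in order two.
\end{remark}

\noindent\textbf{Unsolved problems:}
\begin{quote}
(i) We do not decide whether \eqref{crit} holds when $s>1$ and $4s-2<n<4s$. For integer $k$ this leaves only $n=4k-1$, which for $k=1$ is Druet's dimension. Some non-integer orders in dimensions $n\le7$ are also not covered.

(ii) Our domains are far from convex. Does \eqref{crit} hold on convex domains?
\end{quote}

\noindent\textbf{Comments on the main difficulties.}
The mass has to be controlled at every point, for operators without a maximum principle. We first build a counterexample with a variable potential, by two different mechanisms.

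If $n>2s+2$, we use a small potential whose mass has a degenerate maximum, equal to zero, at one point. The energy of a bubble at that point is then decided by a term that is quadratic in the potential and has the favourable sign. For $(n,s)=(6,2)$ this term vanishes and the cubic term does the job.

If $n<2s+2$, the quadratic term has the wrong sign. There we use a rapidly oscillating potential depending on one variable. It generates an anisotropic second-order term, and the resulting symbol has negative mass even at the bottom of its spectrum.

Finally, we replace the potential by a constant by removing many small balls.

Several ideas are borrowed. Comparing Green functions in the dual inequality goes back to \cite{BFL}, and expanding to the next order at a zero of the mass is done in \cite{FKK}. Producing a potential by perforation is due to Marchenko--Khruslov \cite{MK} and Cioranescu--Murat \cite{CM}. The Bloch reduction is standard in periodic homogenization \cite{BS}.

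\smallskip
Section~2 contains a variational formula for the mass and a semicontinuity lemma. Theorem~\ref{thmA} is proved in Section~3. The potentials are constructed in Section~4, and Theorem~\ref{thmB} is proved in Section~5. Two integrals are estimated in the Appendix.

\section{Geometric and Analytic Preliminaries}

\subsection{Conformal Reduction and Duality}

Set
\[
b:=n-2s,\qquad \sigma:=2s-\tfrac n2,\qquad q':=\tfrac{2n}{n+2s},\qquad \jp x:=(1+|x|^2)^{1/2}.
\]
Then $n-2b=2\sigma>0$ and $b+2\sigma=2s$. We write $K_x(z)=\gamma|z-x|^{-b}$ and $Kf=K_0*f$. Since $2b<n$, the map $x\mapsto K_x$ is continuous into $L^2_{\rm loc}$.

Let $[u]=\|(-\Delta)^{s/2}u\|_2$, let $\dot H^s$ be the completion of $C_c^\infty(\R^n)$ in this norm, and let $X(\Omega)$ be the closure of $C_c^\infty(\Omega)$. If $\Omega$ is bounded and Lipschitz, $X(\Omega)$ consists of all elements of $\dot H^s$ vanishing a.e.\ outside $\Omega$ \cite[Theorem 3.29]{McL}. By \cite{Lieb},
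\begin{equation}\label{HLS}
S\|u\|_q^2\le[u]^2,\qquad \ip f{Kf}\le S^{-1}\|f\|_{q'}^2 .
\end{equation}
Equality holds in the second inequality for $f_\delta=c\,\delta^{2s}(\delta^2+|x|^2)^{-(n+2s)/2}$. We normalize $\int f_\delta=1$, so that
\begin{equation}\label{Ud}
U_\delta:=Kf_\delta=\gamma(\delta^2+|x|^2)^{-b/2}.
\end{equation}

In the ball model of $\Hy^n$ put $\phi=2/(1-|x|^2)$. By \cite{LY} (see also \cite[Lemma 3.1]{CC}), the substitution $u\mapsto\phi^{b/2}u$ preserves the $L^q$ norm and turns $\int u\widetilde\cP_su\,dV$ into $[u]^2$. The second term of $\cP_s$ in \eqref{ops} is bounded on $L^2(\Hy^n)$. Hence, in all three cases, the numerator of \eqref{level} becomes
\[
Q_A(u):=[u]^2+\ip{Au}u,\qquad A=A_0-\lambda w .
\]
Here $w=1$ or $w=\phi^{2s}$, and $A_0$ is a bounded self-adjoint operator on $L^2(D)$, where $D$ is a fixed bounded neighbourhood of $\overline\Omega$. We have $A_0=0$ unless $\cL=\cP_s$. The substitution multiplies the mass by a positive function. From now on we work in Euclidean coordinates.

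We call a quadratic form $Q$ \emph{coercive} if $Q\ge c[\,\cdot\,]^2$ for some $c>0$. Its Green operator is then given by
\begin{equation}\label{Gvar}
\ip f{Gf}=\sup_u\big(2\ip fu-Q(u)\big).
\end{equation}
By H\"older's inequality,
\begin{equation}\label{dual}
Q(u)<S\|u\|_q^2\text{ for some }u\iff \ip f{Gf}>S^{-1}\|f\|_{q'}^2\text{ for some }f .
\end{equation}
Given $u$, one may take $f=|u|^{q-2}u$.

\subsection{The Mass and Its Semicontinuity}

For $x\in\Omega$ and $t\ge0$, let
\[
\mathcal H(t,x,\Omega):=t(1-\chi)K_x+X(\Omega),
\]
where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $x$. This set does not depend on $\chi$, and its elements equal $tK_x$ a.e.\ outside $\Omega$. It is contained in $\dot H^s$, because the piece of $K_x$ on the dyadic annulus of radius $2^j$ has norm $O(2^{-jb/2})$.

\begin{lemma}\label{mass}
Let $\Omega\subset D$ be open, let $A$ be bounded and self-adjoint on $L^2(D)$, and let $Q_A$ be coercive on $X(\Omega)$. Then $G-K$ has a continuous kernel on $\Omega\times\Omega$, whose diagonal $m$ satisfies
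\begin{equation}\label{mvar}
-m(x)=\min_{h\in\mathcal H(1,x,\Omega)}\Big\{[h]^2+\ip{A(K_x-h)}{K_x-h}\Big\}.
\end{equation}
The mass does not increase when $\Omega$ shrinks or $A$ increases. It decreases strictly when a positive constant is added to $A$.
\end{lemma}

\begin{proof}
For $(g,k)\in\dot H^s\oplus L^2(\Omega)$ put
\[
\mathcal E(g,k)=\min_{v\in X(\Omega)}\big\{[g+v]^2+\ip{A(k-v)}{k-v}\big\}.
\]
By coercivity this is a bounded quadratic form. Fix a compact set $C\subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $C$. Let $f$ be smooth and supported in $C$, and let $U=Kf$. By \eqref{Gvar},
\[
\ip f{(K-G)f}=\min_{u\in X(\Omega)}\big\{[U-u]^2+\ip{Au}u\big\}=\mathcal E\big((1-\chi)U,\chi U\big).
\]
The map $x\mapsto F_x=((1-\chi)K_x,\chi K_x)$ is continuous on $C$, and $((1-\chi)U,\chi U)=\int f(x)F_x\,dx$. So the kernel of $G-K$ is $-\mathcal E(F_x,F_y)$, with $\mathcal E$ polarized. This proves continuity and \eqref{mvar}.

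Monotonicity follows from \eqref{Gvar} by letting $f\to\delta_x$. Strictness follows from \eqref{mvar}: we have $K_x-h\ne0$, since $h\in L^q$ and $K_x\notin L^q_{\rm loc}$.
\end{proof}

Now let $\Omega\Subset D$ be a Lipschitz domain and let $0\le\mu\in C(\overline\Omega)$. Let $\Omega_j$ be open sets contained in neighbourhoods of $\overline\Omega$ that shrink to $\overline\Omega$. We consider the following condition.

\begin{quote}
\textbf{(C)} If, along a subsequence, $x_j\in\Omega_j$, $x_j\to x$, $t_j\to t$, $h_j\in\mathcal H(t_j,x_j,\Omega_j)$ and $h_j\rightharpoonup h$ in $\dot H^s$, then
\[
\liminf\,[h_j]^2\ge[h]^2+\int_\Omega\mu\,(tK_x-h)^2 .
\]
\end{quote}
It always holds for $\mu=0$.

\begin{lemma}\label{usc}
Assume (C). Let $A_j\to A$ in operator norm, and let $Q_{A+\mu}$ be coercive on $X(\Omega)$, with mass $m$. Then $m$ attains its maximum, $Q_{A_j}$ is coercive on $X(\Omega_j)$ for large $j$, and the corresponding masses satisfy
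\[
\limsup_j\ \sup_{\Omega_j}m_j\le\max_\Omega m .
\]
\end{lemma}

\begin{proof}
Consider a sequence as in (C) and put
\[
\mathcal F_j=[h_j]^2+\ip{A_j(t_jK_{x_j}-h_j)}{t_jK_{x_j}-h_j}.
\]
We have $t_jK_{x_j}-h_j\to tK_x-h$ in $L^2(D)$. Therefore $h=tK_x$ a.e.\ outside $\Omega$, and
\begin{equation}\label{liminf}
\liminf\mathcal F_j\ge[h]^2+\ip{(A+\mu)(tK_x-h)}{tK_x-h}.
\end{equation}

We cannot have $t_j\to0$, $[h_j]=1$ and $\limsup\mathcal F_j\le0$ together. Indeed, \eqref{liminf} and coercivity would give $h=0$, and then $\mathcal F_j\to1$. Taking $t_j=0$, we obtain the coercivity of $Q_{A_j}$.

Next let $m_j(x_j)$ be bounded below, and let $h_j$ be the minimizers in \eqref{mvar}. The same observation, applied to $h_j/[h_j]$, shows that $[h_j]$ is bounded. Pass to a subsequence as in (C), with $t=1$. The point $x$ is not on $\partial\Omega$, because $K_x$ is not $q$-integrable on an exterior cone with vertex $x$. Hence $x\in\Omega$ and $h\in\mathcal H(1,x,\Omega)$, and \eqref{liminf} gives $\limsup m_j(x_j)\le m(x)$.

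Applying this to a constant sequence of domains and forms shows that $m$ attains its maximum.
\end{proof}

\section{The Level at the Threshold}

\noindent\textbf{Proof of Theorem \ref{thmA}.}
Write $Q_\lambda$ for $Q_{A_0-\lambda w}$. The function $H_\Omega$ is finite, concave and nonincreasing, hence continuous. Concentrating test functions give $H_\Omega\le S$, with equality for very negative $\lambda$ by \eqref{HLS}. Since $H_\Omega(\lambda_1)=0$, we get $\mathcal G_\Omega=(\lambda_*,\infty)$ with $\lambda_*<\lambda_1$.

\smallskip\noindent\textbf{Step 1: Positive mass gives the strict gap.}
Let $m_\lambda(x)>0$, and let $f$ be $f_\delta(\cdot-x)$ restricted to a small fixed ball around $x$. The discarded part has integral $O(\delta^{2s})$, and $Kf_\delta(\cdot-x)$ is bounded on it. Hence
\[
\ip f{Gf}\ge\ip{f_\delta}{Kf_\delta}+m_\lambda(x)+o(1)\ge S^{-1}\|f\|_{q'}^2+m_\lambda(x)+o(1).
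\]
By \eqref{dual}, $\lambda\in\mathcal G_\Omega$. This proves (i).

\smallskip\noindent\textbf{Step 2: Minimizing sequences.}
Let $\lambda_*\le\lambda<\lambda_1$, and let $u_j\rightharpoonup u$ be a minimizing sequence with $\|u_j\|_q=1$. Put $\theta=\|u\|_q^q$. The Brezis--Lieb lemma \cite{BL} gives
\[
H_\Omega(\lambda)\ge H_\Omega(\lambda)\,\theta^{2/q}+S(1-\theta)^{2/q}.
\]
If $\theta>0$, this forces $\theta=1$, and $u$ is a minimizer. If $\theta=0$, it forces $H_\Omega(\lambda)=S$. So the level is attained for $\lambda>\lambda_*$.

\smallskip\noindent\textbf{Step 3: No concentration at negative mass.}
Assume $\max m_{\lambda_*}<0$. By Lemma~\ref{usc} with $\mu=0$, there are an open set $\Omega'\supset\overline\Omega$ and $\lambda'>\lambda_*$ such that $Q_{\lambda'}$ is coercive on $X(\Omega')$ and has negative mass there. Let $G'$ be its Green function.

Take $\lambda_j\downarrow\lambda_*$ with $\lambda_j<\lambda'$, and $u_j\in X(\Omega)$ with $\|u_j\|_q=1$ and $Q_{\lambda_j}(u_j)<S$. This sequence is minimizing for $\lambda_*$. By Step 2 it suffices to exclude $u_j\rightharpoonup0$.

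In that case $[u_j]^2\to S$. Optimizing sequences for the Sobolev inequality are precompact up to translations and dilations \cite{Lions,PP}. So, along a subsequence, $|u_j|^q\,dx\rightharpoonup\delta_{x_0}$ with $x_0\in\overline\Omega$. Let $g=|u_j|^{q-1}$. Then $\|g\|_{q'}=1$ and $\|g\|_1\to0$. Since $Q_{\lambda'}(u_j)<S$, \eqref{dual} gives
\begin{equation}\label{viol}
\iint|G'(x,y)|\,g(x)g(y)\,dx\,dy>S^{-1}.
\end{equation}

By Lemma~\ref{mass}, $|G'|\le CK_0(x-y)$ on $\overline\Omega\times\overline\Omega$. Moreover $|G'|\le K_0(x-y)-c$ for $x,y\in B_{\rho_0}$, where $c>0$ and $B_\rho=B_\rho(x_0)$. For $\rho_0/4\le\rho\le\rho_0$ put
\[
e(\rho)=\|g\|_{L^{q'}(\Omega\setminus B_\rho)},\qquad M(\rho)=\|g\|_{L^1(B_\rho)},\qquad N(\rho)=\|K(g1_{B_\rho})\|_{L^q(\Omega\setminus B_\rho)},
\]
and let $M=M(\rho_0)$. Both $e$ and $M$ tend to zero as $j\to\infty$. Splitting $g$ along $\partial B_\rho$ in \eqref{viol} and using \eqref{HLS}, we find
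\[
S^{-1}<S^{-1}(1-e^{q'})^{2/q'}-cM(\rho)^2+CeN+Ce^2 .
\]
As $q'<2$, Young's inequality gives, for large $j$,
\begin{equation}\label{eMN}
e(\rho)^{q'}+M(\rho)^2\le CN(\rho)^q .
\end{equation}
For $\rho_0/4\le\rho'<\rho$ we have $N(\rho)\le Ce(\rho')+C(\rho-\rho')^{-b}M$. Since $q/q'=q-1>1$, it follows that
\[
e(\rho)\le\tfrac12e(\rho')+C(\rho-\rho')^{-b(q-1)}M^{q-1}.
\]
The standard iteration lemma \cite[Ch.~V, Lemma 3.1]{G} now yields $e(\rho_0/2)\le CM^{q-1}$. Hence $N(\rho_0)\le CM$, and \eqref{eMN} gives $M^2\le CM^q$. This is impossible, because $0<M\to0$ and $q>2$. \qed

\section{Exceptional Potentials}

Let $V$ be a bounded continuous function on $\R^n$ such that $Q_V$ is coercive on $C_c^\infty(\R^n)$, and let $G_V$ be given by \eqref{Gvar}. Its mass is
\[
m_V(x)=\lim\ip f{(G_V-K)f},
\]
where $f$ runs through the standard mollifiers centred at $x$. The limit will exist in our examples.

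\begin{definition}
The potential $V$ is \emph{exceptional} if $m_V\le0$ on $\R^n$ and $\ip f{G_Vf}>S^{-1}\|f\|_{q'}^2$ for some $f\in L^{q'}$.
\end{definition}

\subsection{Small Potentials}

\begin{proposition}\label{small}
If $2s+2<n\le4s-2$, or if $(n,s)=(6,2)$, there is an exceptional potential.
\end{proposition}

\begin{proof}
Here $\sigma\ge1$ and $s\ge2$. In particular $n+4<6s$, which means that $|z|^{-b-2}\in L^{q'}_{\rm loc}$.

\smallskip\noindent\textbf{Step 1: The mass of a small potential.}
Put $\|V\|=\sup\jp z^{4s}|V(z)|$. If $\|V\|$ is small, $Q_V$ is coercive and $G_V:L^{q'}\to L^q$ is given by a Neumann series. With $U=Kf$,
\begin{equation}\label{res}
\ip f{(G_V-K)f}=-\int VU^2+\ip{VU}{G_V(VU)} .
\end{equation}
Consequently
\[
m_V=-K_0^2*V+R_V,\qquad R_V(x)=\ip{VK_x}{G_V(VK_x)}.
\]
Since $bq'<n<4sq'$, we have $\|VK_x\|_{q'}\le C\|V\|\jp x^{-b}$. Therefore
\begin{equation}\label{Rbd}
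|R_V(x)|\le C\|V\|^2\jp x^{-2b}.
\end{equation}

Let $\varrho=|x|^2/(1+|x|^2)$, and let $\mathcal V$ be the space of functions $\jp x^{-4s}\pi(\varrho)$, where $\pi$ is a polynomial of degree at most two. Note that $2b=n-2\sigma$ and $4s=n+2\sigma$. By stereographic projection and the Funk--Hecke formula, convolution with $K_0^2$ maps $\jp x^{-4s}Y$ to a positive multiple of $\jp x^{-2b}Y$, for each spherical harmonic $Y$ on $\mathbb S^n$. So there is a unique $V\in\mathcal V$, linear in $(\eps,\alpha,\beta)$, with
\[
K_0^2*V=\jp x^{-2b}(\eps\varrho^2+\beta\varrho+\alpha).
\]

The map $V\mapsto R_V(0)$ is analytic near zero for the norm $\|\cdot\|$, and it is $O(\|V\|^2)$. Also $R_V(x)=R_{V(\cdot+x)}(0)$, and for $V\in\mathcal V$ the map $x\mapsto V(\cdot+x)$ is smooth in this norm. Hence $R_V(x)$ is smooth in $(V,x)$, and $\|R_V\|_{C^4(B_1)}\le C\|V\|^2$ on $\mathcal V$.

\smallskip\noindent\textbf{Step 2: A degenerate maximum.}
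The conditions
\[
m_V(0)=0,\qquad\Delta m_V(0)=0
\]
read $\alpha=R_V(0)$ and $2n(\beta-b\alpha)=\Delta R_V(0)$. By the implicit function theorem they have a solution $\alpha,\beta=O(\eps^2)$ for small $\eps>0$. Fix this choice. Then $V=\eps V_1+O(\eps^2)$, where $K_0^2*V_1=\jp x^{-2b}\varrho^2$.

The radial function $m_V+\eps\jp x^{-2b}\varrho^2$ is $O(\eps^2)$ in $C^4(B_1)$, and its Taylor polynomial of degree three at the origin vanishes. Together with \eqref{Rbd}, this gives
\[
m_V\le-(\eps-C\eps^2)\jp x^{-2b}\varrho^2\le0\qquad\text{on }\R^n .
\]

\smallskip\noindent\textbf{Step 3: The energy of a bubble.}
Put $\psi=VK_0|z|^{-2}$ and
\[
I_1=\ip\psi{G_V(|z|^2\psi)},\qquad I_2=\sum_i\ip{z_i\psi}{G_V(z_i\psi)},\qquad I_0=\int VK_0^2|z|^{-2}\,dz .
\]
The map $x\mapsto VK_x$ is $C^2$ into $L^{q'}$. We have $\nabla K_0=-bK_0z|z|^{-2}$ and $\Delta K_0=-b(2s-2)K_0|z|^{-2}$. Since $2s-2=b+2(\sigma-1)$,
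\[
\Delta R_V(0)=-2b(2s-2)I_1+2b^2I_2=-4b(\sigma-1)I_1-2b^2(I_1-I_2).
\]
If $\sigma>1$, then $I_0$ converges and $-\Delta K_0^2=4b(\sigma-1)K_0^2|z|^{-2}$. If $\sigma=1$, then $-\Delta K_0^2=c\,\delta_0$ with $c>0$. So the condition $\Delta m_V(0)=0$ becomes
\begin{equation}\label{key}
2b^2(I_1-I_2)=
\begin{cases}4b(\sigma-1)(I_0-I_1),&\sigma>1,\\ c\,V(0),&\sigma=1.\end{cases}
\end{equation}

By \eqref{Ud}, as $\delta\downarrow0$,
\[
\delta^{-2}(K_0^2-U_\delta^2)\uparrow bK_0^2|z|^{-2},\qquad \delta^{-2}V(K_0-U_\delta)\to\tfrac b2\psi\ \text{ in }L^{q'} .
\]
Subtracting $m_V(0)=0$ from \eqref{res}, we obtain
\[
\lim_{\delta\to0}\delta^{-2}\ip{f_\delta}{(G_V-K)f_\delta}=b(I_0-I_1)
\]
if $\sigma>1$. If $\sigma=1$ and $V(0)>0$, the limit is $+\infty$. Since $f_\delta$ is an optimizer in \eqref{HLS}, it follows from \eqref{key} that $V$ is exceptional as soon as $I_1>I_2$.

\smallskip\noindent\textbf{Step 4: The sign of $I_1-I_2$.}
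Let $\psi_1=V_1K_0|z|^{-2}$. Replacing $G_V$ by $K$ and symmetrizing, we get
\[
I_1-I_2=\frac{\gamma\eps^2}2\iint\psi_1(z)\psi_1(z')|z-z'|^{2-b}\,dz\,dz'+O(\eps^3).
\]
If $b>2$, the Riesz kernel $|z|^{2-b}$ is positive definite, and the proof is complete.

Now let $(n,s)=(6,2)$, so that $b=2$. Then $\int\psi=\alpha/\gamma=O(\eps^2)$, and we keep one more term: $G_V=K-KVK+O(\eps^2)$. Put $\Lambda=\log|\cdot|*\psi$. Expanding $|z-z'|^2$ about a point $x$ gives
\[
\frac12\iint K_x(z)K_x(z')|z-z'|^2\psi(z)\psi(z')\,dz\,dz'=\gamma\Big(\int\psi\Big)K\psi(x)-\gamma^2|\nabla\Lambda(x)|^2 .
\]
Therefore, with $\Lambda_1=\log|\cdot|*\psi_1$,
\[
I_1-I_2=\frac\gamma2\Big(\int\psi\Big)^2-\int V\Big(\gamma\Big(\int\psi\Big)K\psi-\gamma^2|\nabla\Lambda|^2\Big)+O(\eps^4)
=\gamma^2\eps^3\int V_1|\nabla\Lambda_1|^2+O(\eps^4).
\]
The last integral is positive by Lemma~\ref{cubic}.
\end{proof}

\subsection{Layered Potentials}

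\begin{proposition}\label{layer}
If $s\ge2$ and $2s<n\le3s-1$, there is an exceptional potential.
\end{proposition}

In this subsection $0<b\le s-1$, so that $n\ge5$ and $\sigma>1$. Write $\zeta=(\zeta_1,\zeta')$ and set
\begin{align}
p(\zeta)&:=|\zeta|^{2s}-\frac s{2s+1}\big((2s+2)\zeta_1^2-|\zeta|^2\big)+s-1\label{p}\\
&=\big(|\zeta|^{2s}-s|\zeta|^2+s-1\big)+\frac{s(2s+2)}{2s+1}|\zeta'|^2 .\nonumber
\end{align}
Let $d(\zeta)$ be the distance from $\zeta$ to $\{\pm e_1\}$. Then $p\ge cd^2$ everywhere, and $p\le Cd^2$ near $\pm e_1$. By Lemma~\ref{pmass},
\[
m_p:=(2\pi)^{-n}\int_{\R^n}\Big(\frac1{p(\zeta)}-\frac1{|\zeta|^{2s}}\Big)d\zeta<0 .
\]

We first show that a wide, shallow well destroys the Sobolev inequality for $p(D)$ at almost no cost in mass.

\begin{lemma}\label{well}
For large $R$, let $T=p(D)+R^{-2}$. There is a Gaussian $W>0$ with the following properties.
\begin{enumerate}
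\item[(i)] The operator $\cK=W^{1/2}T^{-1}W^{1/2}$ has norm less than $1$.
\item[(ii)] $\ip u{(T-W)u}<S\|u\|_q^2$ for some $u\in C_c^\infty(\R^n)$.
\item[(iii)] With $g_x=W^{1/2}T^{-1}\delta_x$, we have $\sup_x\ip{g_x}{(1-\cK)^{-1}g_x}\le|m_p|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_R=e^{-|x/R|^2}$ and $W=tR^{-2}\chi_R^2$. Choose $t$ so that $\|\cK\|=1-\eta$, where $\eta=\eta_0R^{2-2s}$. Testing $\cK$ on $e^{ix_1}\chi_R$ shows that $t\le C$, independently of $R$.

The operator $\cK$ is compact. Let $\varphi$ be a real eigenfunction for its top eigenvalue, and let $u=T^{-1}W^{1/2}\varphi$. Then
\[
\ip u{(T-W)u}=\frac\eta{1-\eta}\int Wu^2\le C\eta R^{2s-2}\|u\|_q^2=C\eta_0\|u\|_q^2 .
\]
Fixing $\eta_0$ small, we get (ii) by density.

For (iii), first note that $\|g_x\|_2^2\le CR^{-2}\int p^{-2}\le CR^{-2}$, because $4<n<4s$. Next, let $\Xi=(1+Rd)^{-2}$. The symbol of $T^{-1}$ is at most $CR^2\Xi$. Multiplication by $\chi_R$ is, on the Fourier side, convolution with a Gaussian of width $1/R$, and this maps $\Xi^j$ to at most $C_j\Xi^j$. By induction,
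\[
\big|\widehat{\cK^jg_x}\big|\le C_jR\,\Xi^{j+1},\qquad\text{so that}\qquad\|\cK^ng_x\|_2^2\le CR^{2-n}.
\]
Since $(1-\cK)^{-1}\le2n+\eta^{-1}\cK^{2n}$, the quantity in (iii) is at most $C(R^{-2}+R^{-b})$.
\end{proof}

Fix $R$, $T$ and $W$ as in Lemma~\ref{well}. We now approximate $T$ by operators of the form $(-\Delta)^s+V$.

\begin{lemma}\label{bloch}
There are smooth periodic potentials $V_N(x_1)$ such that, for large $N$, the operator $L_N=(-\Delta)^s+V_N$ is bounded below by a positive constant and $m_{V_N}\le\frac34m_p$ on $\R^n$. Moreover, as $N\to\infty$,
\begin{equation}\label{conv}
\|L_N^{-1}-T^{-1}\|_{L^2\to L^2}\to0,\qquad\sup_x\|L_N^{-1}\delta_x-T^{-1}\delta_x\|_2\to0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: The profile.}
For an integer $J\ge2$, let $a(\theta)=\sum_ja_je^{ij\theta}$ with
\[
a_j=\tau|j|^{2\sigma}(1-|j|/J)_+ ,
\]
where $\tau>0$ is fixed by
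\begin{equation}\label{norm}
\sum_{j\ne0}a_j^2|j|^{-2s-2}=\frac1{2s+1}.
\end{equation}
Since $4\sigma-2s-2=2(s-1-b)\ge0$, we have $\tau\to0$ as $J\to\infty$. Put $C_*=(2\pi)^{-n}\int|\xi|^{-2s}|\xi+e_1|^{-2s}d\xi$. The Fej\'er kernel is nonnegative, so
\begin{equation}\label{m1}
m_1(\theta):=-C_*\sum_{j\ne0}a_j|j|^{-2\sigma}e^{ij\theta}\le C_*\tau .
\end{equation}
Fix $J$ so large that $C_*\tau\le|m_p|/8$.

Let $\eps=N^{1-s}$ and $V_N=N^{2s}(\eps a(Nx_1)+c_N)$, where $c_N=O(\eps^2)$ is chosen below. After dilation by $N$, the operator $N^{-2s}L_N$ becomes $L=(-\Delta)^s+\eps a(x_1)+c_N$. Its mass $\widetilde m$ satisfies $m_{V_N}(x)=N^b\widetilde m(Nx)$.

\smallskip\noindent\textbf{Step 2: Bloch reduction.}
For $\xi\in Z=[-\frac12,\frac12]\times\R^{n-1}$, consider the sequence $(\hat f(\xi+je_1))_{j\in\mathbb Z}$. On it, $L$ acts by
\[
L(\xi)=P(\xi)+\eps a+c_N,\qquad P(\xi)=\operatorname{diag}|\xi+je_1|^{2s},
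\]
where $a$ now denotes convolution with $\mathbf a=(a_j)$. Let $\cR$ and $\cR_0$ be the inverses of the compressions of $L(\xi)$ and $P(\xi)$ to the indices $j\ne0$. Both have norm at most $C\jp\xi^{-2s}$. Let $\mathbf e$ be the basis vector with index $0$, and put
\[
F(\xi)=\ip{\mathbf a}{\cR\mathbf a},\qquad E(\xi)=|\xi|^{2s}+c_N-\eps^2F(\xi),\qquad\mathbf w=\mathbf e-\eps\cR\mathbf a .
\]
If $E>0$, the Schur complement formula shows that $L(\xi)>0$ and
\begin{equation}\label{schur}
L(\xi)^{-1}=\cR+E^{-1}\,\mathbf w\otimes\mathbf w .
\end{equation}

The number $F(0)$ is bounded and depends continuously on $c_N$. So we can choose $c_N=O(\eps^2)$ with
\[
c_N-\eps^2F(0)=N^{-2s}(s-1+R^{-2}).
\]
The function $F$ is even and bounded on $Z$. Near $0$ it converges in $C^3$ to $F_0=\sum_{j\ne0}a_j^2|\xi+je_1|^{-2s}$. By \eqref{norm}, the quadratic Taylor term of $F_0$ is $\frac s{2s+1}((2s+2)\xi_1^2-|\xi|^2)$. Hence
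\[
p_N(\zeta):=N^{2s}E(\zeta/N)=|\zeta|^{2s}+s-1+R^{-2}-N^2\big(F(\zeta/N)-F(0)\big)
\]
converges locally uniformly to $p+R^{-2}$, and $|p_N-|\zeta|^{2s}|\le C\jp\zeta^2$ on $NZ$. It follows that $p_N\ge c\jp\zeta^{2s}$ for large $N$. In particular $L_N\ge c>0$. Since $\jp\zeta^{2-4s}$ is integrable, dominated convergence gives
\begin{equation}\label{Eint}
\int_Z\Big|\frac1E-\frac1{|\xi|^{2s}}\Big|d\xi=O(N^{-b}),\qquad
(2\pi)^{-n}\int_Z\Big(\frac1E-\frac1{|\xi|^{2s}}\Big)d\xi\le N^{-b}(m_p+o(1)).
\end{equation}

\smallskip\noindent\textbf{Step 3: The mass.}
Let $\mathbf v=(e^{-ijx_1})_j$. Then $\|\cR_0\mathbf v\|$ is bounded and square integrable on $Z$. The resolvent identity gives, uniformly in $x$,
\begin{align*}
\ip{\mathbf v}{(\cR-\cR_0)\mathbf v}&=-\eps\ip{\cR_0\mathbf v}{a\cR_0\mathbf v}+O(\eps^2\|\cR_0\mathbf v\|^2),\\
|\ip{\mathbf v}{\mathbf w}|^2&=1-2\eps\operatorname{Re}\ip{\cR_0\mathbf v}{\mathbf a}+O(\eps^2\jp\xi^{-2s}).
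\end{align*}
The corresponding bounds hold for every sequence bounded by $1$. Thus the limit defining the mass exists by dominated convergence, and
\[
\widetilde m(x)=(2\pi)^{-n}\int_Z\ip{\mathbf v}{(L(\xi)^{-1}-P(\xi)^{-1})\mathbf v}\,d\xi .
\]
Insert \eqref{schur} and the two expansions. In the term of order $\eps$, replace $1/E$ by $|\xi|^{-2s}$; by \eqref{Eint} this costs $O(\eps N^{-b})$. As $a_0=0$, the terms of order $\eps$ then add up to
\[
-\eps(2\pi)^{-n}\int_Z\ip{P^{-1}\mathbf v}{aP^{-1}\mathbf v}\,d\xi=\eps\,m_1(x_1).
\]
Therefore
\[
N^b\widetilde m(x)\le m_p+N^b\eps\,m_1(x_1)+O(N^b\eps^2)+o(1).
\]
Since $N^b\eps=N^{b+1-s}\le1$, the bound \eqref{m1} gives $m_{V_N}\le\frac34m_p$ for large $N$.

\smallskip\noindent\textbf{Step 4: Convergence.}
At the frequency $\zeta=N\xi$, the fibre of $L_N^{-1}$ is $N^{-2s}\cR+p_N^{-1}\mathbf w\otimes\mathbf w$. The fibre of $T^{-1}$ is $(p+R^{-2})^{-1}\mathbf e\otimes\mathbf e$ plus a diagonal part on $j\ne0$ that is bounded by $CN^{-2s}\cR_0$.

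We have $\mathbf w=\mathbf e+O(\eps)$ and $\ip{\mathbf v}{\mathbf w}=1+O(\eps)$. Also $p_N^{-1}-(p+R^{-2})^{-1}\to0$, both uniformly and in $L^2(NZ)$. The remaining parts have operator norm $O(N^{-2s})$. Applied to $\delta_x$, they have squared $L^2$ norm $O(N^{n-4s})$. This proves \eqref{conv}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{layer}.}
Take $V=V_N-W$ with $N$ large. By \eqref{conv}, $\cK_N=W^{1/2}L_N^{-1}W^{1/2}$ converges in norm to $\cK$. So $L_N-W$ is bounded below by a positive constant, and $Q_V$ is coercive because $V$ is bounded. Moreover,
\[
G_V=L_N^{-1}+L_N^{-1}W^{1/2}(1-\cK_N)^{-1}W^{1/2}L_N^{-1}.
\]
By Lemmas~\ref{well} and~\ref{bloch}, $m_V\le\frac34m_p+\frac12|m_p|+o(1)<0$ uniformly on $\R^n$.

By Lemma~\ref{well}(ii) and \eqref{dual}, there is a continuous, compactly supported $f$ with
\[
\ip f{(T-W)^{-1}f}>S^{-1}\|f\|_{q'}^2 .
\]
As $G_V\to(T-W)^{-1}$ in norm, the same inequality holds for $G_V$. \qed

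\section{Counterexamples with a Constant Coefficient}

\subsection{Perforated Domains}

Let $B$ be a ball and let $\mu$ be positive and continuous on $\overline B$. Put
\[
\kappa:=\inf\big\{[\Phi]^2:\ \Phi\in C_c^\infty(\R^n),\ \Phi=1\text{ near }\overline{B_1}\big\}>0 .
\]
Let $z_i$ be the centres of those cubes of the grid of side $\eps$ that lie in $B$. Define
\[
\Omega_\eps:=B\setminus\bigcup_i\overline{B_{r_i}(z_i)},\qquad\kappa r_i^b=\mu(z_i)\eps^n .
\]
All the $r_i$ are comparable to $r=\eps^{n/b}=o(\eps)$. So $\Omega_\eps$ is a smooth connected domain for small $\eps$.

\begin{lemma}\label{holes}
As $\eps\to0$, the domains $\Omega_\eps$ satisfy (C) with $\Omega=B$ and density $\mu$. Moreover, for $u\in C_c^\infty(B)$ and $\eta>0$, there are $u_\eps\in C_c^\infty(\Omega_\eps)$ such that $u_\eps\to u$ in $L^q$ and
\[
\limsup\,[u_\eps]^2\le[u]^2+(1+\eta)\int\mu u^2 .
\]
\end{lemma}

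\begin{proof}
\textbf{Step 1: Condition (C).}
Let $\Phi_*$ minimize $[\Phi]^2$ over the closure of the admissible class. Then $\nu=(-\Delta)^s\Phi_*\in\dot H^{-s}$ is supported in $\overline{B_1}$, and its total mass and its squared norm both equal $\kappa$. Let $\nu_i=(-\Delta)^s\big(\Phi_*((\cdot-z_i)/r_i)\big)$. It is supported in the $i$-th hole, and its total mass and its squared norm both equal $\mu(z_i)\eps^n$. Taylor's formula gives, for $i\ne j$,
\[
(\nu_i,\nu_j)_{\dot H^{-s}}=\mu(z_i)\mu(z_j)\,\eps^{2n}K_0(z_i-z_j)\big(1+O(r/\eps)\big).
\]

Take a sequence as in (C), and let $\varphi\in C_c^\infty(B\setminus\{x\})$. Put $\nu^\eps=\sum_i\varphi(z_i)\nu_i$. Then $\nu^\eps\to\mu\varphi$ as distributions, and
\[
\|\nu^\eps\|_{\dot H^{-s}}^2\to\int\mu\varphi^2+\|\mu\varphi\|_{\dot H^{-s}}^2 .
\]
Hence $\nu^\eps-\mu\varphi\rightharpoonup0$ in $\dot H^{-s}$, and its squared norm tends to $\int\mu\varphi^2$.

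Since $\nu^\eps$ annihilates $X(\Omega_\eps)$, we have $\ip{\nu^\eps}{h_\eps}=t_\eps\ip{\nu^\eps}{K_{x_\eps}}\to t\int\mu\varphi K_x$. Therefore
\[
\ip{\nu^\eps-\mu\varphi}{h_\eps-h}\to\int\mu\varphi\,(tK_x-h).
\]
Apply the Cauchy--Schwarz inequality and take the supremum over $\varphi$. We get $\liminf[h_\eps-h]^2\ge\int\mu(tK_x-h)^2$, which is (C).

\smallskip\noindent\textbf{Step 2: Test functions.}
Choose an admissible $\Phi$ with $[\Phi]^2\le(1+\eta)\kappa$. Put $\Phi_i=\Phi((\cdot-z_i)/r_i)$ and $u_\eps=u-\sum_iu\Phi_i$. Then $u_\eps\in C_c^\infty(\Omega_\eps)$, and $u_\eps\to u$ in $L^q$. By scaling,
\[
[u\Phi_i]^2=r_i^b\big(u(z_i)^2[\Phi]^2+O(r)\big).
\]
Off the diagonal, the kernel of $(-\Delta)^s$ is $O(|x-y|^{-n-2s})$. So the cross terms add up to
\[
O(r^{2n}\eps^{-2n-2s})=O\big((r/\eps)^{n+2s}\big)=o(1).
\]
Thus $\limsup[u-u_\eps]^2\le(1+\eta)\int\mu u^2$. In particular $u_\eps\rightharpoonup u$ in $\dot H^s$, and the claim follows.
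\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

We first check that an exceptional potential $V$ exists. If $n>2s+2$, use Proposition~\ref{small}. If $n\le2s+2$ and $s\ge3$, then $n\le3s-1$, and Proposition~\ref{layer} applies; note that $s\ge3$ is automatic here when $n\ge8$. The remaining cases are $(n,s)=(5,2)$ and $(6,2)$. They are covered by Proposition~\ref{layer} and Proposition~\ref{small}, respectively.

By \eqref{dual}, there is $u\in C_c^\infty(\R^n)$ with $Q_V(u)<S\|u\|_q^2$. Let $B$ be a ball centred at the origin that contains its support. By \eqref{Gvar}, the mass of $Q_V$ on $B$ is at most $m_V\le0$. Add a small positive constant to $V$. The strict inequality for $u$ persists, and by Lemmas~\ref{mass} and~\ref{usc} the mass on $B$ now has a negative maximum.

These properties are invariant under the scaling $B\mapsto\rho B$, $V\mapsto\rho^{-2s}V(\cdot/\rho)$. In the original scale, $A_0$ then has norm $O(\rho^{2s})$. By Lemma~\ref{usc} with $\mu=0$, we may therefore assume that $\overline B$ lies in the unit ball, that $Q_{A_0+V}$ is coercive on $X(B)$ with a mass whose maximum is negative, and that
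\[
Q_{A_0+V}(u)<S\|u\|_q^2\qquad\text{for some }u\in C_c^\infty(B).
\]

Choose $\lambda>0$ so large that $\mu:=V+\lambda w>0$ on $\overline B$, and form the domains $\Omega_\eps$. With $A=A_0-\lambda w$ we have $A+\mu=A_0+V$ on $B$. By Lemmas~\ref{holes} and~\ref{usc}, for small $\eps$ the form $Q_A$ is coercive on $X(\Omega_\eps)$, that is, $\lambda<\lambda_1(\Omega_\eps)$, and $\max m_\lambda<0$. The second part of Lemma~\ref{holes}, with $\eta$ small, gives $H_{\Omega_\eps}(\lambda)<S$.

Take $\Omega=\Omega_\eps$. Then $\lambda_*<\lambda$, so $\max m_{\lambda_*}\le\max m_\lambda<0$. By Theorem~\ref{thmA}, $H_\Omega(\lambda_*)=S$ is attained. \qed

\section{Appendix}

\begin{lemma}\label{cubic}
In Step 4 of the proof of Proposition~\ref{small}, $\int_{\R^6}V_1|\nabla\Lambda_1|^2>0$.
\end{lemma}

\begin{proof}
Below, $c$ denotes various positive constants. Put
\[
V^*(x)=|x|^{-8}V_1(x/|x|^2),\qquad\Lambda^*(x)=\Lambda_1(x/|x|^2).
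\]
A change of variables shows that the integral equals $\int V^*|\nabla\Lambda^*|^2$. The function $\psi_1$ is the image of $\gamma V^*dx$ under inversion, and $\int\psi_1=0$. Hence $\Lambda^*$ differs from $\gamma\log|\cdot|*V^*$ by a constant.

Let $t=|x|^2$. The Kelvin transform of $K_0^2*V_1=t^2(1+t)^{-4}$ is $(1+t)^{-4}$, and $K_0^2$ is a multiple of the Newton kernel. Therefore
\[
V^*=-c\,\Delta(1+t)^{-4}=c\,t^{-2}\big(t^3(1+t)^{-5}\big)'.
\]
In $\R^6$ we have $\Delta\log|x|=4|x|^{-2}$, $-\Delta|x|^{-2}=4|x|^{-4}$ and $-\Delta(1+t)^{-2}=24(1+t)^{-4}$. It follows that $\Delta\Lambda^*=c(1+t)^{-2}$, and so
\[
|\nabla\Lambda^*|^2=c\,t^{-5}N(t)^2,\qquad N(t)=\int_0^t\frac{\tau^2\,d\tau}{(1+\tau)^2}.
\]

Put $y=t/(1+t)$ and $\widetilde N=t^{-3}(1+t)^2N$. An integration by parts gives
\[
\int V^*|\nabla\Lambda^*|^2=c\int_0^\infty\big(t^3(1+t)^{-5}\big)'\,t^{-5}N^2\,dt
=c\int_0^1y^3(1-y)^4\,\widetilde N(5\widetilde N-2)\,dy .
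\]
Now
\[
\widetilde N=\int_0^1\frac{\xi^2\,d\xi}{(1-y(1-\xi))^2}\ge\int_0^1\xi^2\big(1+2y(1-\xi)\big)d\xi=\frac{2+y}6 .
\]
Hence $\widetilde N(5\widetilde N-2)\ge(5y^2+8y-4)/36$. For the probability density proportional to $y^3(1-y)^4$, the means of $y$ and $y^2$ are $\frac49$ and $\frac29$. So the mean of $5y^2+8y-4$ is $\frac23>0$.
\end{proof}

\begin{lemma}\label{pmass}
If $s\ge2$ and $0<b\le s-1$, then $m_p<0$.
\end{lemma}

\begin{proof}
Write $\zeta=r\omega$ with $|\omega|=1$, and put
\[
D=r^{2s}+s-1,\qquad\vartheta=\frac{sr^2}D\in(0,1],\qquad\beta=1-\frac{2s+2}{2s+1}|\omega'|^2 .
\]
By \eqref{p}, $p=D(1-\beta\vartheta)$. By convexity in $\vartheta$,
\[
\frac1{1-\beta\vartheta}\le1+\vartheta\Big(\frac1{1-\beta}-1\Big).
\]
The mean of $|\omega'|^{-2}$ over $\mathbb S^{n-1}$ is $\frac{n-2}{n-3}$. So the mean of $\frac1{1-\beta}-1$ is
\[
E_0=\frac{4-b}{(2s+2)(n-3)},
\]
and the spherical mean of $1/p$ is at most $1/D+E_0sr^2/D^2$.

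For $0<z<2s$ let
\[
I(z)=\int_0^\infty\frac{r^{z-1}}D\,dr=\frac\pi{2s}\,\frac{(s-1)^{z/(2s)-1}}{\sin(\pi z/2s)}.
\]
An integration by parts gives $s\int_0^\infty r^{n+1}D^{-2}dr=\frac{b+2}2I(b+2)$. Hence
\[
\frac{(2\pi)^n}{|\mathbb S^{n-1}|}\,m_p\le-(s-1)I(b)+E_0\frac{b+2}2I(b+2).
\]
Since $b+1\le s$ and $s\ge2$, we have $I(b+2)\le(s-1)^{1/s}I(b)\le(s-1)I(b)$. Finally, $(4-b)(b+2)\le9$ and $n\ge5$ give $E_0\frac{b+2}2\le\frac38$. Therefore $m_p<0$.
\end{proof}

\end{document}
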